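\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Tc}{\mathcal T}
\renewcommand{\i}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\etfn}{\mathrm{ETF}(2n,n)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Metacyclic ETFs]{Metacyclic equiangular tight frames of redundancy $2$ in almost all odd dimensions}
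\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15; Secondary 52C30, 11L05}
\keywords{Equiangular tight frames, group frames, 2-circulant frames, Gauss sums}

\begin{abstract}
We prove that for all odd $n$ outside a set of density zero, $\CC^n$ contains an equiangular tight frame of $2n$ vectors which is a single orbit of a metacyclic group of order $4n$. The representation is strict, the frames are 2-circulant, and they come in families of dimension at least $n/20$. All three conclusions concern a setting in which cyclic frames do not exist, and dihedral frames are finite in number and known only in even dimensions. In particular, the conjecture of Iverson, Jasper and Mixon on the existence of 2-circulant frames holds for almost all odd $n$. For these metacyclic frames an infinite exceptional set is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}

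\subsection{Background and notations}

A list of $2n$ unit vectors in $\CC^n$ is an \emph{equiangular tight frame} of redundancy $2$, or an $\etfn$, if all inner products between distinct vectors have modulus $(2n-1)^{-1/2}$. This is the case of equality in the Welch bound, so the vectors span an optimal packing of lines. Equivalently, their Gram matrix is $I+(2n-1)^{-1/2}S$, where $S$ is Hermitian, has zero diagonal and unimodular entries elsewhere, and satisfies $S^2=(2n-1)I$.

Two frames are \emph{switching equivalent} if their Gram matrices are conjugate by a unitary monomial matrix. A frame is a \emph{group frame} if it is the orbit of one vector under a unitary representation of a finite group, with repetitions removed. It is \emph{2-circulant} if in some orthonormal basis its matrix consists of two circulant blocks. See \cite{Wal} for general background.

Fallon and Iverson \cite{FI} conjectured that an $\etfn$ exists for every $n$. Iverson, Jasper and Mixon \cite{IJM} conjectured that it can be taken 2-circulant, and that such frames come in continuous families. They proved this by computer for $n\le165$, and they found infinite families of 2-circulant examples related to the Paley construction. Further constructions are due to Glazyrin \cite{Gla}.

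A 2-circulant frame consists of two orbits of $\ZZ/n$. Ben-Av, Chen, Goldberger and Okoudjou \cite{BCGO} looked for examples with more symmetry, in which the two orbits merge into one. They showed that a cyclic group never works. For the dihedral group they showed that each dimension has only finitely many solutions, and that the regular ones require $n$ even, a genuinely projective representation, and a skew Hadamard matrix of a special form. Their infinite families are the Paley frames and their doubles. The published families of group frames or 2-circulant frames of redundancy $2$ that we know of all occupy sets of dimensions of density zero.

\subsection{Our contributions}

We show that group frames become abundant once the reflection of the dihedral group is replaced by an automorphism of order $4$.

\begin{thm}\label{thm:main}
For every odd $n$ outside a set of natural density zero there is a unit $t$ of order $4$ modulo $n$ with the following property. The group $G=\ZZ/n\rtimes_t\ZZ/4$ has a strict unitary representation on $\CC^n$ with an orbit that is a 2-circulant $\etfn$. The Gram matrices of such frames contain a manifold of dimension at least $n/20$ which meets each switching class in finitely many points.
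\end{thm}

Thus the 2-circulant existence conjecture of \cite{IJM} holds for almost all odd $n$, with continuous families and with a transitive symmetry group. Proposition \ref{prop:no} shows that frames of our form do not exist for every large odd $n$. The proof is asymptotic. It gives no explicit frame, and it says nothing about even $n$.

Section \ref{sec:prelim} turns the problem into equations for two unimodular sequences and their Fourier transforms. We solve them by Newton's method, as is done for individual dimensions in \cite{CKM,IJM}. For this we need a norm which controls both pointwise products and the Fourier transform. We use the $\ell^1$ norm of the expansion in \emph{multiplicative} characters, since the Fourier transform multiplies each primitive character by a normalized Gauss sum. Multiplicative structure has been used to construct flat sequences before, for example in \cite{Bj,FI2}.

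Section \ref{sec:units} reduces the equations to this setting. Section \ref{sec:model} gives an approximate solution. The linearized equations there split into small blocks, and some of the blocks are not solvable. To repair this we add small oscillating terms and use their quadratic interaction with the correction, an idea that goes back to Nash \cite{Nash}. The terms are chosen at random in Section \ref{sec:packets}, using the equidistribution of Gauss sums. Section \ref{sec:exact} produces exact solutions, and Section \ref{sec:density} verifies the arithmetic hypotheses for almost all odd $n$.

\section{Notations, motivation, and preliminaries}\label{sec:prelim}

\subsection{Notations}

For a function $f$ on a finite abelian group, $\hat f$ is its unitary Fourier transform and $f^*(g)=\overline{f(-g)}$. Constants implied by $O(\cdot)$ and $\ll$ are absolute, and $c_0$ denotes a small positive absolute constant which may change from line to line. We use the following form of Newton's method.

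\begin{lemma}\label{lem:newton}
Let $\Phi$ be a smooth map between finite dimensional real normed spaces, with $\|\Phi''\|\le C$ on the unit ball about $x$. Let $R$ be linear with $\|\Phi'(x)R-I\|\le1/2$. Suppose that $C,\|R\|\ge1$ and $C\|R\|^2\|\Phi(x)\|\le1/20$. Then $\Phi$ has a zero within $4\|R\|\|\Phi(x)\|$ of $x$, at which $\Phi'$ is onto.
\end{lemma}

\begin{proof}
The map $y\mapsto y-\Phi(x+Ry)$ preserves the ball of radius $4\|\Phi(x)\|$, and its derivative has norm at most $0.7$ there.
\end{proof}

\subsection{Metacyclic pairs}

Let $n>1$ be odd and let $t$ be a unit modulo $n$ with $t^4=1$.

\begin{dfn}
A pair $a,b:\ZZ/n\to\CC$ is \emph{$t$-symmetric} if
\[
a=a^*,\qquad a(tg)=-a(g),\qquad b^*(tg)=b(g).
\]
Equivalently, $\hat a$ is real, $\hat a(t\xi)=-\hat a(\xi)$ and $\hat b(t\xi)=\overline{\hat b(\xi)}$. Such a pair is \emph{metacyclic} if in addition
\begin{align}
&|a(g)|=1\ \ (g\ne0),\qquad |b(g)|=1\ \ (\text{all }g),\label{eq:time}\\
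&\hat a(\xi)^2+|\hat b(\xi)|^2=2-1/n\ \ (\text{all }\xi).\label{eq:freq}
\end{align}
\end{dfn}

\begin{lemma}\label{lem:pair}
A metacyclic pair gives a 2-circulant $\etfn$ which is an orbit of a strict unitary representation of $\ZZ/n\rtimes_t\ZZ/4$. Each switching class arises from only finitely many pairs with $b(0)=1$.
\end{lemma}

\begin{proof}
Note that $a(0)=0$. Consider the matrix
\[
S=\begin{bmatrix}a(g-g')&b(g-g')\\ b^*(g-g')&-a(g-g')\end{bmatrix}_{g,g'},
\]
indexed by $\ZZ/n\times\ZZ/2$. The Fourier transform splits it into traceless Hermitian $2\times2$ blocks, whose squares are $(2n-1)I$ by \eqref{eq:freq}. Hence $I+(2n-1)^{-1/2}S$ is twice a projection, and its columns divided by $\sqrt2$ form an $\etfn$ in its range. Each character of $\ZZ/n$ occurs once in this range, so the frame is 2-circulant. The matrix $S$ is invariant under the translations and under $(g,j)\mapsto(tg,j+1)$. These permutations define a transitive action of the group. The permutation representation preserves the range and permutes the frame vectors.

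For the last claim there are finitely many permutations to consider, so suppose that two such matrices are conjugate by a diagonal unitary $(d_{g,j})$. Since their off-diagonal entries are nonzero, $d_{g+1,j}/d_{g,j}$ is a constant $n$th root of unity. The condition $b(0)=1$ gives $d_{g,0}=d_{g,1}$. This leaves at most $n$ possibilities up to a scalar.
\end{proof}

The following obstruction explains why we take $t$ of order $4$.

\begin{proposition}\label{prop:no}
If a metacyclic pair exists, then $n$ has a prime factor $p\equiv1\pmod4$.
\end{proposition}

\begin{proof}
Otherwise $t^2=1$. Since $a(tg)=-a(g)$, multiplication by $t$ fixes only $0$, so $t=-1$. Then $\hat a(0)=0$ and $b$ takes the values $\pm1$. By \eqref{eq:freq}, $2n-1=(\sum b)^2=(2r+1)^2$ for an integer $r$. So $n=r^2+(r+1)^2$ is a sum of coprime squares, and has no prime factor $p\equiv3\pmod4$ either.
\end{proof}

\subsection{Gauss sums}

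For an odd prime $p$ fix a nontrivial additive character $\psi_p$. For a nontrivial multiplicative character $\chi$ put $\gamma(\chi)=p^{-1/2}\sum_u\chi(u)\psi_p(u)$, and put $\gamma(1)=1$. These numbers are unimodular. We use the following consequence of Deligne's work. It is the bound for hypergeometric sums in \cite[Theorem 8.4.2]{Ka90}, and it underlies \cite[Theorem 9.5]{Ka88}.

\begin{proposition}[Katz]\label{prop:katz}
Let $\alpha_1,\dots,\alpha_r$ be distinct characters modulo $p$, let $0\ne e\in\ZZ^r$, and let $d$ be a unit modulo $p$. Then
\[
\frac1{p-1}\sum_\eta\eta(d)\prod_l\gamma(\eta\alpha_l)^{e_l}\ll\|e\|_1\,p^{-1/2}.
\]
\end{proposition}

A character $\chi=\prod_p\chi_p$ to a squarefree modulus is \emph{primitive} if every $\chi_p$ is nontrivial. We put $\gamma(\chi)=\prod_p\gamma(\chi_p)$, and we define the Fourier transform using $\prod_p\psi_p$. A primitive $\chi$, extended by zero, then has transform $\gamma(\chi)\bar\chi$.

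\subsection{Suitable integers}

\begin{dfn}
An odd integer $n$ is \emph{$A$-suitable} if $n=mq$, with $q$ squarefree and prime to $m$, and the following conditions hold. Here $\Pc$ is the set of primes dividing $q$, $\omega=|\Pc|$, and $N=m+\omega+\log\log n$.
\begin{itemize}
\item[(S1)] $q\equiv3\pmod4$, and every $p\in\Pc$ exceeds $N^A$.
\item[(S2)] Consecutive primes $p<p'$ in $\Pc$ satisfy $\log p'\le p^{1/4}$.
\item[(S3)] There are disjoint sets $\Pc_1,\Pc_2\subset\Pc$ and characters $\rho_p$ of order $4$ modulo their elements such that
\[
\Big|\prod_{p\in\Pc_j}\gamma(\rho_p)^4-1\Big|\le N^{-A}\qquad(j=1,2).
\]
The set $\Pc_j$ consists of one prime $p_j\equiv9\pmod{16}$ and some primes $p\equiv5\pmod8$. The number of the latter is odd for $j=1$ and even for $j=2$.
\end{itemize}
\end{dfn}

Theorem \ref{thm:main} follows from Lemma \ref{lem:pair} and the next two results.

\begin{thm}\label{thm:suit}
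There is an absolute constant $A$ such that, for every sufficiently large $A$-suitable $n$ and some $t$ of order $4$, the metacyclic pairs with $b(0)=1$ contain a manifold of dimension at least $n/20$.
\end{thm}

\begin{proposition}\label{prop:density}
For each $A$, the odd integers that are not $A$-suitable have density zero.
\end{proposition}

Until Section \ref{sec:density}, $n$ is large and $A$-suitable, and $A$ is chosen after all other constants. We write $g=(z,u)\in\ZZ/m\times\ZZ/q$. Choose $t$ with
\[
t^2\equiv-1\pmod{p_1p_2},\qquad t\equiv-1\pmod{n/p_1p_2}.
\]
\textbf{All functions below are even in each of the coordinates $u\bmod p_1$ and $u\bmod p_2$.} Thus $t^2$ acts trivially on them.

Let $J$ be the Jacobi symbol modulo $q$ and let $\rho_j=\prod_{p\in\Pc_j}\rho_p$. The congruence conditions give
\begin{equation}\label{eq:signs}
J(-1)=J(t)=-1,\qquad \rho_1(-1)=\rho_2(t)=-1,\qquad \rho_1(t)=\rho_2(-1)=1.
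\end{equation}
Changing $\psi_{p_j}$ multiplies $\gamma(J\rho_j)/\gamma(J)$ by an arbitrary fourth root of unity. By (S3) we may therefore assume
\begin{equation}\label{eq:tune}
\gamma(J\rho_1)/\gamma(J)=\i+O(N^{-A}),\qquad \gamma(J\rho_2)/\gamma(J)=1+O(N^{-A}).
\end{equation}

\section{Reduction to the units}\label{sec:units}

For $E\subseteq\Pc$, let $\Omega_E$ be the set of $(z,u)$ such that $u$ is nonzero modulo exactly the primes in $E$. Put $\Omega=\Omega_\Pc$. A function on $\Omega_E$ has an expansion $f=\sum_\chi f_\chi(z)\chi(u)$ in characters modulo $\prod_{p\in E}p$. We put
\[
\|f\|=\sum_\chi\max_z|f_\chi(z)|,
\]
so that $\|ff'\|\le\|f\|\|f'\|$. We call $f$ \emph{primitive} if only primitive characters occur in it. In this section we satisfy \eqref{eq:time} and \eqref{eq:freq} outside $\Omega$.

\subsection{The equations outside $\Omega$}

\begin{lemma}\label{lem:flat}
Let $E\ne\emptyset$. Let $r$ be a complex function and $\varrho$ a real function on $\Omega_E$, with $r\circ t=-r$, $\varrho\circ t=\varrho$ and $\|r\|,\|\varrho-1\|\le N^{-7}$. Then there is a primitive function $y$ with $y\circ t=-y$, $\|y\|\ll1$ and $|y+r|=\varrho$.
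\end{lemma}

\begin{proof}
Let $K=4\omega+1$. Choose greedily positive multiples $e_1,\dots,e_K=O(K^3)$ of $4$ such that the numbers $\pm e_k$, $\pm2e_k$ and $\pm e_k\pm e_l$ ($k<l$) are distinct and nonzero. Fix a generator of the character group at each $p\in E$, and let $\eta_k$ have exponent $e_k$ at every $p$. Call the characters corresponding to the above numbers \emph{words}. Let $\varphi$ be a character with $\varphi(t)=-1$ whose exponents are $O(K^3)$ and exceed $2\max e_k$. Then $\varphi$ and its products with all words are primitive.

Given any $\chi$ and $p$, at most one word makes its product with $\varphi\chi$ trivial at $p$. So there is an index $k=k(\chi)=k(\bar\chi)$ such that the product of $\varphi\chi^{\pm1}$ with any word involving $k$ is primitive. Define a linear map by $H(f(z)\chi)=f(z)\chi\re\eta_{k(\chi)}$. It preserves real $t$-invariant functions.

Let $\Pi$ be the projection onto the imprimitive characters. We solve $\Pi(\varrho\varphi e^{\i\theta}-r)=0$ for a real $t$-invariant $\theta$. Start at $\theta=\delta w$, where $w=2\sum_k\re\eta_k$ and $\delta=c_0K^{-3}$. The error there is $O((\delta K)^3+N^{-7})$. Up to $O((\delta K)^2+N^{-7})$, the derivative is
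\[
\theta\mapsto\Pi\big(\varphi(\i\theta-\delta w\theta)\big).
\]
Write a given imprimitive target as $\varphi(y_1+\i y_2)$ with $y_1,y_2$ real, and take $\theta=y_2-\delta^{-1}Hy_1$. By the choice of $k(\chi)$ we have $\Pi(\varphi Hy_1)=0$ and $\Pi(\varphi wHy_1)=\Pi(\varphi y_1)$. This gives an approximate right inverse of norm $O(1/\delta)$, and Lemma \ref{lem:newton} applies. Take $y=\varrho\varphi e^{\i\theta}-r$.
\end{proof}

\begin{proposition}\label{prop:filler}
There is a $t$-symmetric pair $(a_0,b_0)$ with $b_0(0)=1$ which satisfies \eqref{eq:time} and \eqref{eq:freq} at all points outside $\Omega$. The restrictions of $a_0,b_0,\hat a_0,\hat b_0$ to $\Omega$ have norm at most $N^{-A/5}$.
\end{proposition}

\begin{proof}
We first define a pair $(a_1,b_1)$ that vanishes on $\Omega$. On $\Omega_\emptyset$ let $b_1=1$, and let $a_1$ be an odd function with values $\pm\i$ away from $0$.

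Let $\emptyset\ne E\ne\Pc$, let $p=\min E$, and write $J_E$ for the Jacobi symbol of $E$. On $\Omega_E$ let $b_1$ be $J_E$ or $\i J_E$, whichever has the required symmetry. Choose a sign function $\sigma$ on the units modulo $p$ with
\[
\sigma(tu)=-J_{E\setminus p}(t)\sigma(u),\qquad \Big|\sum\sigma\Big|\le4,\qquad\|\sigma\|\ll\log p.
\]
To do so, take an interval of discrete logarithms that is a fundamental domain for $t$, and give its two halves opposite signs. As $-1$ is a power of $t$ modulo $p$, the function $\sigma$ is even or odd. Let $a_1$ be $J_{E\setminus p}\sigma$ or $\i J_{E\setminus p}\sigma$, whichever satisfies $a_1=a_1^*$.

This pair is $t$-symmetric and satisfies \eqref{eq:time} outside $\Omega$. Let $q'$ be the product of the primes in $\Pc\setminus E$. By (S2), $\log p\le q'^{1/4}$. Hence the transform of the piece on $\Omega_E$ has norm $O(mq'^{-1/4})$ on every $\Omega_{E'}$. Summing over $E$, we see that $\hat a_1$ and $\hat b_1$ have norm $O(m\omega N^{-A/4})$ on every $\Omega_{E'}$.

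Next let $e_p(0)=1$, and $e_p=-1/(p-1)$ elsewhere modulo $p$. We add to $(\hat a_1,\hat b_1)$ the sum
\begin{equation}\label{eq:add}
\sum_{E\ne\Pc}y_E\prod_{p\notin E}e_p.
\end{equation}
Here $y_E$ is a pair of primitive functions of the coordinate modulo $m$ and the coordinates in $E$, extended by zero. Every term sums to zero along each coordinate $p\in\Pc$. So the inverse transform of \eqref{eq:add} is supported on $\Omega$, and \eqref{eq:time} is undisturbed outside $\Omega$.

Choose the $y_E$ by induction on $|E|$, with the symmetry of a transformed $t$-symmetric pair and with $\|y_E\|\ll1$. On $\Omega_E$ the total is $y_E+(r_1,r_2+\i r_3)$. The $r_l$ are real, are already determined, and have norm $O(m\omega N^{-A/4})$. Under $t$, the function $r_2$ is invariant while $r_1$ and $r_3$ change sign.

For $E=\emptyset$ make the total equal to $(0,\sqrt{2-1/n})$. Otherwise Lemma \ref{lem:flat}, rescaled, gives a primitive $y$ with
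\[
|y+r_1+\i r_3|^2=2-1/n-r_2^2,
\]
and we take $y_E=(\re y,\i\im y)$. Now \eqref{eq:freq} holds outside $\Omega$. Finally $\hat e_p=\sqrt p/(p-1)$ away from $0$, which gives the stated norms.
\end{proof}

\subsection{The equations on $\Omega$}

Let $\Xi$ be the group of characters modulo $q$ that are even at $p_1$ and at $p_2$. Call $\chi\in\Xi$ \emph{admissible} if $J\chi$ is primitive, and in that case define
\[
\Fc(f\chi)=\frac{\gamma(J\chi)}{\gamma(J)}\,\hat f\chi\qquad(f:\ZZ/m\to\CC).
\]
Suppose that $v$ involves only admissible characters. Then the transform of $\i Jv$ is supported on $\Omega$, and its value at $(\kappa,u^{-1})$ is $\i\gamma(J)J(u)\,\Fc v(\kappa,u)$. Here $\i\gamma(J)=\pm1$. Also $\Fc$ commutes with $t$, and $\Fc(v^*)=\overline{\Fc v}$.

We divide out these factors and complexify, writing $c$ for $b^*$. Let $\Zc$ be the space of sextuples $x=(a,b,c;a',b',c')$ of functions on $\Omega$ in which both triples are fixed by the involution
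\begin{equation}\label{eq:inv}
(a,b,c)\mapsto(a\circ t,\,-c\circ t,\,-b\circ t).
\end{equation}
Put $x^*=(a^*,c^*,b^*;\overline{a'},\overline{c'},\overline{b'})$, and call $x$ \emph{real} if $x=x^*$. Let $\Vc\subset\Zc$ consist of the elements $(v;\Fc v)$, where the triple $v$ involves only admissible characters. Define
\[
Q(x)=\big(a(g)a(-g),\ b(g)c(-g),\ a'^2+b'c'\big).
\]
The first component is invariant under $t$ and $-1$, the second under $-t$, and the third under $t$. Let $\Yc$ be the space of triples with these invariances, \emph{modulo constants in the third component}. Write $Q(x)=B(x,x)$ with $B$ symmetric and bilinear. Norms of tuples are sums of the norms of their components.

The pair $(a_0,b_0)$ and its transform, restricted to $\Omega$ and rewritten in this way, give a real $F\in\Zc$ with $\|F\|\ll N^{-A/5}$.

\begin{lemma}\label{lem:reduce}
Suppose that $v=(a,b,c;\dots)\in\Vc$ is real and
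\begin{equation}\label{eq:main}
Q(F+v)=y_0:=(1,1,0)\quad\text{in }\Yc.
\end{equation}
Then $(a_0+\i Ja,\ b_0+\i Jb)$ is a metacyclic pair.
\end{lemma}

\begin{proof}
The pair is $t$-symmetric by \eqref{eq:signs}, and it satisfies \eqref{eq:time}. The left side of \eqref{eq:freq} is $2-1/n$ outside $\Omega$ and is constant on $\Omega$. By Parseval's identity this constant is $2-1/n$.
\end{proof}

\section{An approximate solution and its linearization}\label{sec:model}

\subsection{Blocks}

Let $X=\langle\rho_1,\rho_2\rangle$, a group of order $16$. We call the elements of $\Gamma=\Xi/X$ \emph{blocks}, and we often name a block by a representative. The spaces $\Zc,\Vc,\Yc$ are direct sums over blocks, and $B(\Zc_\eta,\Zc_\zeta)\subseteq\Yc_{\eta\zeta}$.

Write $\rho_1(u)=\i^j$ and $\rho_2(u)=\i^{j'}$. A function in the block of $\eta$ is $\eta(u)$ times a function of $(z,j,j')\in\ZZ/m\times\ZZ/4\times\ZZ/4$. By \eqref{eq:signs},
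\[
-(z,j,j')=(-z,j+2,j'),\qquad t(z,j,j')=(-z,j,j'+2).
\]
\emph{Parity} always refers to the first of these maps. If all characters of the block are admissible, then $\Fc$ acts on it as $\mathsf F\otimes G_1\otimes G_2$. Here $\mathsf F$ is the Fourier transform on $\ZZ/m$, and $G_1=G_1(\eta)$, $G_2=G_2(\eta)$ are unitary $4\times4$ circulants. Their eigenvalues on the vector $e_l(j)=\i^{lj}$ are
\begin{equation}\label{eq:G}
\gamma(J)^{-1}\prod_{p\notin\Pc_2}\gamma\big((J\eta\rho_1^l)_p\big)\qquad\text{and}\qquad\prod_{p\in\Pc_2}\gamma\big((J\eta\rho_2^l)_p\big).
\end{equation}
In the linear algebra of this section, $G=(G_1,G_2)$ is an arbitrary pair of unitary circulants. We put $\Fc_1=\mathsf F\otimes G_1$.

\subsection{The approximate solution}

Let $Z=Z_1+\i Z_2=e^{\i\alpha}e^{2\pi\i z^2/m}$. Since $m$ is odd, $\hat Z=\hat Z_1+\i\hat Z_2$ is unimodular. The functions $Z_l,\hat Z_l$ are real and even. We choose $\alpha$ so that
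\begin{equation}\label{eq:alpha}
|Z_1|,\ |Z_2|,\ |\hat Z_1|,\ |\hat Z_2|,\ |\hat Z_1^2-\hat Z_2^2|\ge c_0/m
\end{equation}
everywhere, and so that the map $\phi\mapsto\re(\hat Z\,\mathsf F(Z\phi))$ on real functions has an inverse of norm $O(m)$. Twice this map has the form $e^{2\i\alpha}O+e^{-2\i\alpha}\bar O$ with $O$ unitary. Its singular values are $|e^{4\i\alpha}+\lambda|$ for $m$ unimodular numbers $\lambda$. So our conditions exclude a set of $\alpha$ of measure $O(c_0)$.

Let $T=T(j)$ take the values $1,1,-1,-1$, so that $T=\iota e_1+\bar\iota e_{-1}$ with $\iota=(1-\i)/2$. Let $T'=T(j')$ and $f=(1+\i T')/\sqrt2$. From now on $a,b,c,a',b',c'$ denote the functions
\begin{align*}
a&=Z_1+\i TZ_2,& h&=\i Ta,& b&=\i fh,& c&=-\i\bar fh,\\
a'&=\hat Z_1-T\hat Z_2,& h'&=-\hat Z_2-T\hat Z_1,& b'&=\i fh',& c'&=-\i\bar fh'.
\end{align*}
They form a real $x_0\in\Zc_1$. Since $a'^2+h'^2=2$, we have $Q(x_0)=y_0$.

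The characters occurring in $x_0$ are admissible. By \eqref{eq:tune}, $\Fc$ multiplies $T$ and $TT'$ by $\i$ and fixes $T'$, up to $O(N^{-A})$. So $x_0$ lies within $O(mN^{-A})$ of the real element $v_0\in\Vc$ with the same first triple. Put $L_0=2B(x_0,\cdot)$. We will also need
\begin{equation}\label{eq:k}
k:=\frac{a'}{h'}=k_0+k_1T,\qquad k_0=\frac{2\hat Z_1\hat Z_2}{\hat Z_1^2-\hat Z_2^2},\qquad k_1=\frac{-1}{\hat Z_1^2-\hat Z_2^2}.
\end{equation}
By \eqref{eq:alpha}, $k_0$ and $k_1$ vanish nowhere. In particular $k^2$ is not constant.

\begin{lemma}\label{lem:const}
Every triple of real constants of size $O(1)$ is within $m^{O(1)}N^{-A}$ of $L_0v$, for some real $v\in\Vc_1$ with $\|v\|\le m^{O(1)}$.
\end{lemma}

\begin{proof}
We have $L_0x_0=(2,2,0)$. Solve $\re(\hat Z\,\mathsf F(Z\phi))=-\im\hat Z^2$. The solution $\phi$ is real, and it is even by uniqueness. Then $Y=Z(1+\i\phi)$ satisfies $\re(\bar ZY)=1$ and $\im(\hat Z\hat Y)=0$.

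Form $x_1$ as we formed $x_0$, with $Y$ in place of $Z$ and with the signs of $b,c,b',c'$ reversed. Then
\[
L_0x_1=\big(2,\,-2,\,-4T\im(\hat Z\hat Y)\big)=(2,-2,0).
\]
Both $x_0$ and $x_1$ are close to real elements of $\Vc_1$.
\end{proof}

Here and below $m^{O(1)}$ stands for $(m+1)^{O(1)}$.

\subsection{The kernel}

Consider a block with representative $\eta$, and put $s=\eta(-1)$. For the moment we do not impose invariance under \eqref{eq:inv}. The triples on which the first two components of $L_0$ vanish are
\[
\eta\cdot\big(a\phi,\ b\theta,\ -s\,c\,\theta(-\,\cdot)\big),
\]
where $\phi$ has parity $-s$ and $\theta$ is arbitrary. Write $\theta=\theta^{(1)}+\theta^{(2)}$, with parities $-s$ and $s$ respectively. Put
\[
D_+=G_2+T'G_2T',\qquad D_-=\i(G_2T'-T'G_2),
\]
so that $\bar fG_2f=\frac12(D_++D_-)$ and $fG_2\bar f=\frac12(D_+-D_-)$. The transform of our triple is $\eta\cdot(U,\ \i f(V+W),\ -\i\bar f(V-W))$, where
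\begin{equation}\label{eq:UVW}
\begin{split}
U&=G_2\Fc_1(a\phi),\\
2V&=D_+\Fc_1(h\theta^{(1)})+D_-\Fc_1(h\theta^{(2)}),\\
2W&=D_-\Fc_1(h\theta^{(1)})+D_+\Fc_1(h\theta^{(2)}).
\end{split}
\end{equation}
The third component of $L_0$ is $2\eta(a'U+h'V)$. We therefore call $(\phi,\theta)$ a \emph{kernel vector for $(G,s)$} if $V=-kU$.

Let $w$ be a kernel vector for $(G,+)$ in the block of $\eta$, and let $\tilde w$ be one for $(\tilde G,s)$ in the block of $\zeta\eta$. Direct substitution gives
\begin{equation}\label{eq:B}
B(w^*,\tilde w)=\zeta\cdot\big(\bar\phi\tilde\phi,\ \ \bar\theta\tilde\theta,\ \ \bar U\tilde U+\bar V\tilde V+\bar W\tilde W\big).
\end{equation}

If $G_2$ has eigenvalues $g_0,\dots,g_3$, then $|\det D_\pm|=|\Delta_\pm|^2$, where
\begin{equation}\label{eq:Delta}
\Delta_\pm=g_0g_2+g_1g_3\pm\tfrac12(g_0+g_2)(g_1+g_3).
\end{equation}
Call $G_2$ \emph{nonresonant} if $\Delta_+\Delta_-\ne0$. Let $H_\pm$ be the space of all $\Fc_1(h\theta)$, where $\theta(z,j)$ has parity $\pm$. These two spaces are orthogonal complements. We write $\Pi_\pm$ for the projections onto them.

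For nonresonant $G_2$, \eqref{eq:UVW} shows that $\theta\mapsto V$ is bijective. The first two components of $L_0$ can be prescribed by multiplying $a$ and $b$ by suitable functions. Averaging over \eqref{eq:inv}, we obtain the following.

\begin{lemma}\label{lem:good}
If all characters of a block $\eta$ are admissible and $|\Delta_\pm|\ge\tau$ for $G_2(\eta)$, then $L_0:\Vc_\eta\to\Yc_\eta$ has a right inverse of norm at most $m^{O(1)}\tau^{-2}$.
\end{lemma}

We use four kinds of kernel vectors. Let $\Sigma$ be the cyclic shift of $j'$ by one.
\begin{itemize}
\item[(K1)] $G_2$ is nonresonant. Then each $\phi$ extends to a unique kernel vector. Take $\phi=\phi_0(z,j)\,r(j')$ and put $x=\Fc_1(a\phi_0)$, which ranges over $H_s$. With $r'=G_2r$ and $D=D_-D_+^{-1}$,
\begin{align*}
\theta&=-2\bar h\Fc_1^{-1}\big(\Pi_{-s}kx\otimes D_+^{-1}r'+\Pi_skx\otimes D_-^{-1}r'\big),\\
(U,V,W)&=\big(x\otimes r',\ -kx\otimes r',\ -\Pi_{-s}kx\otimes Dr'-\Pi_skx\otimes D^{-1}r'\big).
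\end{align*}
\item[(K2)] $G_2=I$, $\phi=0$, and $\theta$ has parity $s$. Then $U=V=0$ and $W=\Fc_1(h\theta)$.
\item[(K3)] $s=+$, $G_2=\Sigma$, $\phi=0$, and $\theta$ is supported on one value of $j'$. It is even if $j'\in\{0,2\}$ and odd otherwise. Then $U=V=0$, and $W$ is a unimodular multiple of $\Sigma\Fc_1(h\theta)$.
\item[(K4)] $s=+$, $G_2=I$, $G_1$ has eigenvalues $1,\i,1,\i$, and $\phi=\theta=\i T$ on one value of $j'$ and zero elsewhere. There $(U,V,W)=(h',-a',0)$.
\end{itemize}
In the first three kinds $G_1$ is arbitrary.

\subsection{Products of kernel vectors}

Our aim is to show that the products \eqref{eq:B} span $\Yc_\zeta$. We begin with two statements about functions of $(z,j)$.

\begin{lemma}\label{lem:rigid}
Fix $s$. In each part the identity is assumed for all $G_1$, all even $\theta$, and all $\tilde\theta$ of parity $s$.
\begin{itemize}
\item[(a)] If $\sum\mu\,\overline{\Fc_1(h\theta)}\,\Fc_1(h\tilde\theta)+\sum\lambda\bar\theta\tilde\theta=0$, then $\mu$ is constant.
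\item[(b)] If $\sum\lambda\,\overline{\Fc_1^{-1}k\Fc_1(h\theta)}\ \Fc_1^{-1}k\Fc_1(h\tilde\theta)=0$, then $\lambda=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=h\theta$ and $\tilde x=h\tilde\theta$. In this proof a subscript $l\in\ZZ/4$ on these functions, or on $\theta,\lambda,\mu$, denotes the coefficient of $e_l$. Thus
\[
x_l=-Z_2\theta_l+\i Z_1(\iota\theta_{l-1}+\bar\iota\theta_{l+1}).
\]
The functions $\theta_0,\theta_2$ are arbitrary of one parity in $z$, and $\theta_1,\theta_3$ are arbitrary of the other. Since $\iota^2\ne\bar\iota^2$, any two of the four $x_l$ can be prescribed freely. The same holds for $\tilde x$. Let $g_l$ be the eigenvalues of $G_1$.

(a) For $l\ne l'$ the coefficient of $\bar g_lg_{l'}$ is a multiple of $\sum\mu_{l-l'}\overline{\mathsf Fx_l}\,\mathsf F\tilde x_{l'}$. So $\mu$ does not depend on $j$. Let $\check\mu(z-z')$ be the matrix of $\mathsf F^{-1}\mu\mathsf F$. Take $\theta$ supported on $\pm(z,0)$ and $\tilde\theta$ supported on $\pm(z-d,0)$, with $d\ne0$. We get
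\[
\big(\overline{Z(z)}Z(z-d)\big)^2\check\mu(d)+s\,\check\mu(-d)=0.
\]
The first factor is a constant times $e^{-8\pi\i zd/m}$, which varies with $z$. Hence $\check\mu(d)=0$.

(b) Put $K_l=\mathsf F^{-1}k_l\mathsf F$ for $l=0,1$, and $\varphi_l=g_l/g_{l+1}$. Then
\[
\Fc_1^{-1}k\Fc_1=K_0+K_1G_1^{-1}TG_1,\qquad G_1^{-1}TG_1e_l=\iota\varphi_le_{l+1}+\bar\iota\bar\varphi_{l-1}e_{l-1}.
\]
The only relation among the $\varphi_l$ is $\varphi_0\varphi_1\varphi_2\varphi_3=1$. The coefficients of $\varphi_0^2$ and of $\varphi_0\bar\varphi_2$ give
\[
\sum\lambda_{-1}\overline{K_1x_1}\,K_1\tilde x_0=0,\qquad
\sum\lambda_2\big(\overline{K_1x_2}\,K_1\tilde x_0+\overline{K_1x_1}\,K_1\tilde x_3\big)=0.
\]
As $K_1$ is invertible, $\lambda_{-1}=\lambda_2=0$. The coefficient of $\bar\varphi_0^2$ gives $\lambda_1=0$. So $\lambda=\lambda(z)$, and now the coefficient of $\varphi_0$ gives $K_0\lambda K_1+K_1\lambda K_0=0$. In the Fourier basis the $(\kappa,-\kappa)$ entry of this matrix is a nonzero multiple of $k_0(\kappa)k_1(\kappa)\hat\lambda(2\kappa)$. Since $m$ is odd, $\lambda=0$.
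\end{proof}

Let $\TT_0$ be the torus of unitary circulants with $g_0g_2=g_1g_3=1$.

\begin{lemma}\label{lem:span4}
Let $r$ range over $\CC^4$ and $G_2$ over the nonresonant elements of $\TT_0$. Then the vectors $(r,Dr,D^{-1}r)$ span $\CC^{12}$, and so do the vectors $(r,D_+^{-1}G_2r,D_-^{-1}G_2r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta} we can let $G_2\to I$ through such elements. Then $D_+\to2I$ and $D_-\to0$. Suppose that row vectors satisfy $y_1+y_2D+y_3D^{-1}=0$ identically. The limit gives $y_3=0$ and then $y_1=0$, so $y_2=0$.

For the second family the limit gives $y_3=0$ and $y_1=-y_2/2$. Hence $y_2D_+^{-1}(G_2-\frac12D_+)=0$. But $G_2-\frac12D_+=D_-T'/2\i$ is invertible.
\end{proof}

A \emph{multiplier} is a triple $\Lambda=(\lambda_a,\lambda_b,\mu)$ of functions of $(z,j,j')$, with $\lambda_a$ of parity $s$. For kernel vectors $w$ for $(G,+)$ and $\tilde w$ for $(\tilde G,s)$ put
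\[
\Phi(w,\tilde w)=\sum\big(\lambda_a\bar\phi\tilde\phi+\lambda_b\bar\theta\tilde\theta\big)+\sum\mu\big(\bar U\tilde U+\bar V\tilde V+\bar W\tilde W\big).
\]
We call the two sums the \emph{time part} and the \emph{frequency part}.

\begin{proposition}\label{prop:span}
Fix $\vartheta_0\in\{\i,-1,-\i\}$, and consider one of the following situations.
\begin{itemize}
\item[(0)] $s=+$, $\tilde G=G$, and $\sum\mu=0$.
\item[(I)] $s=+$, and $\tilde G=(\vartheta G_1,G_2)$ with $\vartheta\in\{1,\vartheta_0\}$.
\item[(II)] $s=-$, $\tilde G$ is as in \textup{(I)}, and $\mu\circ t=-\mu$.
\item[(III)] $s$ is either sign, $\tilde G_1=G_1$, and $G_2,\tilde G_2$ are nonresonant elements of $\TT_0$.
\end{itemize}
There is a list of $m^{O(1)}$ quadruples $(G,w,\tilde G,\tilde w)$ of the indicated form, with $w,\tilde w$ of norm at most $1$, such that $\max|\Phi(w,\tilde w)|\ge m^{-O(1)}\|\Lambda\|$ for every multiplier of the indicated form. Every $\tilde w$ is of kind \textup{(K1)}, \textup{(K2)} or \textup{(K3)}. The matrices $G,\tilde G$ lie in a finite set independent of $m$.
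\end{proposition}

\begin{proof}
We show that $\Phi=0$ forces $\Lambda=0$, and then comment on the bounds.

\emph{Situations} (0), (I) \emph{and} (II). Pair (K2) with (K2). By Lemma \ref{lem:rigid}(a), $\mu$ depends only on $j'$. It follows that the part of $\lambda_b+\mu$ of parity $s$ vanishes. Next pair (K4) with (K2). The frequency part is zero, so the part of $\lambda_b$ of parity $-s$ vanishes.

Suppose that $s=+$. Then $\lambda_b=-\mu(j')$, and pairing (K3) with itself gives $\mu(j'+1)=\mu(j')$. So $\mu$ is a constant. For two vectors of kind (K1) with $\vartheta=1$, Parseval's identity turns $\Phi$ into $\sum(\lambda_a+\mu)\bar\phi\tilde\phi$. Hence $\Lambda=\mu\cdot(-1,-1,1)$. In situation (0) this gives $\Lambda=0$. In situation (I), replacing $\vartheta=1$ by $\vartheta_0$ multiplies only the frequency part by $\vartheta_0$, so again $\mu=0$.

Suppose that $s=-$. Then $\lambda_b=0$. The two values of $\vartheta$ show that the time and frequency parts vanish separately, and (K1) gives $\lambda_a=0$. Now take $G_2=(I+\i\Sigma^2)/\sqrt2$. Then $D=-\Sigma^2T'$ is unitary and $D^{-1}=-D$. Since $\mu(j'+2)=-\mu(j')$, we have $D^*\mu D=-\mu$. For $x\in H_+$ and $\tilde x\in H_-$, the formulas in (K1) give the frequency part
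\[
2\,\langle r',\mu\tilde r'\rangle\,\langle x,k^2\tilde x\rangle.
\]
Since $k^2$ is not constant, the last factor is not identically zero, by Lemma \ref{lem:rigid}(a). So $\mu=0$.

\emph{Situation} (III). Replacing $\tilde G_2$ by $-\tilde G_2$ shows that the time and frequency parts vanish separately. Each is sesquilinear, so we may pass to linear spans in each argument. By Lemma \ref{lem:span4}, for every $r\in\CC^4$ the span of the pairs $(\phi,\theta)$ contains
\[
(\phi_0\otimes r,\ 0)\quad\text{and}\quad(0,\ \bar h\Fc_1^{-1}kx\otimes r).
\]
This gives $\lambda_a=0$, and $\lambda_b=0$ by Lemma \ref{lem:rigid}(b). Likewise the span of the triples $(U,V,W)$ contains $(x\otimes r,-kx\otimes r,0)$ and $(0,0,kx\otimes r)$. By Lemma \ref{lem:rigid}(a), both $\mu(1+k^2)$ and $\mu k^2$ are constant for each $j'$. As $k^2$ is not constant, $\mu=0$.

\emph{Bounds.} Only finitely many $G_2,\tilde G_2$ are needed, independently of $m$. The expressions above are trigonometric polynomials of degree at most $4$ in each eigenvalue of $G_1$. So their coefficients are recovered from the grid on which these eigenvalues are twelfth roots of unity. The vectors may be taken from bases. Each step is then a linear deduction with coefficients of size $m^{O(1)}$. Indeed, we divide only by absolute constants, by the quantities in \eqref{eq:alpha}, and by differences of distinct $m$th roots of unity.
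\end{proof}

The squares $B(w^*,w)$ lie in the trivial block. We need to be able to cancel them.

\begin{proposition}\label{prop:balance}
Consider real triples of functions of $(z,j,j')$ with even first component, modulo triples of constants. In this space the convex hull of the $B(w^*,w)$ contains a ball of radius $m^{-O(1)}$ about $0$. Here $w$ ranges over the kernel vectors of norm at most $1$ for all $(G,+)$.
\end{proposition}

\begin{proof}
By separation, it suffices to prove the following. Let $\Lambda$ be a real multiplier with $\sum\lambda_a=\sum\lambda_b=\sum\mu=0$ and $\|\Lambda\|=1$. If $\Phi(w,w)\ge-\epsilon\|w\|^2$ for all kernel vectors, then $\epsilon\ge m^{-O(1)}$.

Take the trace of $\Phi$ on the space (K2) and average over the grid of $G_1$. The averaging replaces $\mu$ by its mean over $j$. Since negation moves $j$, the result is $\frac12\sum(\lambda_b+\mu)=0$. The same holds for the span of the vectors (K3). Hence $\Phi$ is bounded by $m^{O(1)}\epsilon$ on each of these spaces. By the Cauchy--Schwarz inequality, the pairings of (K4) with (K2) are at most $m^{O(1)}\sqrt\epsilon$.

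These are the only pairings that were used above to show that $\lambda_b=-\mu$ is constant. As the sums vanish, $\lambda_b$ and $\mu$ are bounded by $m^{O(1)}\sqrt\epsilon$. Finally use (K1), with $\phi$ supported on a pair of opposite points. This gives $\lambda_a\ge-m^{O(1)}\sqrt\epsilon$. Since $\sum\lambda_a=0$, we get $1=\|\Lambda\|\le m^{O(1)}\sqrt\epsilon$.
\end{proof}

\section{Random kernel vectors}\label{sec:packets}

We now realize the matrices of Section \ref{sec:model} by characters. Choose, in this order,
\[
M=N^{C_1},\qquad \tau=M^{-C_2},\qquad \delta=M^{-C_3},\qquad \eps=\delta^3,
\]
and then $A$. Each constant is large in terms of the earlier ones, and $M$ exceeds all the bounds $m^{O(1)}$. We write $x\lesssim y$ if $x\le M^Cy$ with $C$ independent of $C_3$ and $A$. In particular $\|F\|,\|v_0-x_0\|\le\eps$.

A block $\eta$ is \emph{good} if all its characters are admissible and $|\Delta_\pm|\ge\tau$ for $G_2(\eta)$. This does not depend on the representative, and it is preserved by inversion. Let $R_0$ be the right inverse of Lemma \ref{lem:good} on good blocks, and zero on the others. Then $\|R_0\|\lesssim1$.

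\begin{proposition}\label{prop:packet}
There are sets $\Tc_1,\dots,\Tc_I\subset\Xi$ with $I\le M$ and $|\Tc_i|\ge\eps^9|\Xi|$, and vectors $w_i(\eta)\in\Vc_\eta$ for $\eta\in\Tc_i$, with the following properties. Let $\eta_i\in\Tc_i$ be independent and uniform, and put $w_i=w_i(\eta_i)$.
\begin{itemize}
\item[(a)] Always $\|w_i\|\lesssim1$ and $\|L_0w_i\|\lesssim\eps$. There is a real $v_1\in\Vc_1$ with $\|v_1\|\lesssim1$ such that always $\|\sum_iB(w_i^*,w_i)-L_0v_1\|\lesssim\eps$.
\item[(b)] Each block $\zeta$ has a set $I_\zeta$ of indices, where $I_1$ consists of all indices. With probability at least $3/4$ there are linear maps $\Psi_i:\Yc_\zeta\to\Vc_{\zeta\eta_i}$ for $i\in I_\zeta$ with
\[
\|\Psi_i\|\lesssim1,\qquad\|L_0\Psi_i\|\lesssim\eps,\qquad\sum_{i\in I_\zeta}2B(w_i^*,\Psi_iy)=y.
\]
\item[(c)] Let $i\in I_\zeta$ and fix $\eta\in\bigcup_l\Tc_l$. Each of the blocks $\zeta\eta_i\eta$, $\zeta\eta_i\bar\eta$ and $\zeta\eta_i^2$ is good with probability at least $1-M^{-10}$.
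\end{itemize}
\end{proposition}

We call $(\eta_1,\dots,\eta_I)$ a \emph{packet}.

\begin{proof}
\emph{Equidistribution.} Let $\eta\in\Xi$ be uniform, subject to $\eta(-1)=1$ and a prescribed value $\eta(t)=\pm1$. These conditions, and membership in $\Xi$, are imposed by averaging boundedly many twists $\eta(d)$. After this expansion, the mean of a monomial in the numbers $\gamma(\eta_p\alpha)$ factors over the primes. If the monomial is nontrivial at some prime, Proposition \ref{prop:katz} bounds its mean.

Now expand in a Fourier series any smooth function of $(G(\eta),G(\zeta\eta))$ that varies on scales at least $\eps$. By (S1), its expectation is, up to $O(\eps^{100})$, what it would be if the numbers $\gamma(\eta_p\alpha)$ were independent and uniform for distinct $(p,\alpha)$. We call this the \emph{ideal law}. Under it $G(\eta)$ is uniform. Given $G(\eta)$, the pair $G(\zeta\eta)$ is uniform on a coset of a subtorus, and only finitely many subtori occur.

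Also, a fixed translate of $\eta$ or $\eta^2$ has an inadmissible character in its block with probability $O(\sum1/p)=O(\eps^{100})$.

\emph{The sets and part} (a). Collect the pairs $(G,w)$ from all the lists of Proposition \ref{prop:span}. The involution \eqref{eq:inv} preserves kernels, so we may split each $w$ and assume that it is an eigenvector. Repeat every pair $m^{O(1)}$ times, as required below.

By Proposition \ref{prop:balance} and Carath\'eodory's theorem, we can append $m^{O(1)}$ further pairs, with vectors of norm $m^{O(1)}$, so that $\sum B(w^*,w)$ is a triple of constants. Splitting the new vectors into eigenvectors averages this sum over the involution, and so preserves it.

For the $i$th pair $(G,w)$, let $\Tc_i$ consist of the even $\eta$ such that $\eta(t)$ is the eigenvalue of $w$, all characters in the block of $\eta$ are admissible, and $G(\eta)$ is within $\eps$ of $G$. Its density is $\gg\eps^8$. Let $w_i(\eta)\in\Vc_\eta$ be the vector with the same $(\phi,\theta)$ as $w$. Part (a) now follows from Lemma \ref{lem:const}.

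\emph{The ideal law in detail.} We read the following facts from \eqref{eq:G}. Call $\zeta$ \emph{special} if its $\Pc_2$-part is a power of $\rho_2$.

If $\zeta$ is not special, then the ideal law is invariant under multiplying $G_2(\zeta\eta)$ alone by $\TT_0$. This is clear if $\zeta_p\notin\langle\rho_p\rangle$ for some $p\in\Pc_2$. Otherwise $\zeta_p=\rho_p^{n_p}$, with $n_p\ne n_{p'}$ for two primes. Multiply the four variables at $p$ by any phases $(d_l)$, and those at $p'$ by $(d_l^{-1})$. This fixes $G_2(\eta)$ and multiplies the eigenvalues of $G_2(\zeta\eta)$ by $d_{l+n_p}/d_{l+n_{p'}}$. These quotients include $\TT_0$.

Next consider $\Pc_1$. If $\zeta_p\notin\langle\rho_p\rangle$ for some $p\in\Pc_1$, then $G_1(\zeta\eta)$ is uniform and independent of the other matrices, and we take an even representative $\zeta$. Otherwise $\zeta_p=\rho_p^{n_p}$ on $\Pc_1$. We then take a representative with some $n_p=0$, an even one if possible. In both cases the support of the ideal law contains every point with $G_1(\zeta\eta)=G_1(\eta)$, as far as $G_1$ is concerned. If the representative is odd, then all $n_p$ are even.

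So a non-special $\zeta$ realizes situation (III). For special $\zeta$, take the representative trivial on $\Pc_2$, so that $G_2(\zeta\eta)=G_2(\eta)$ exactly. The trivial block realizes situation (0).

For any other special block, the support also contains the points with $G_1(\zeta\eta)=\vartheta_0G_1(\eta)$, for some $\vartheta_0\in\{\i,-1,-\i\}$. Any $\vartheta_0$ works if $\zeta$ is nontrivial outside $\Pc_1$, or if $G_1(\zeta\eta)$ is independent. Otherwise some $n_{p'}\ne0$, and giving the variables at $p'$ the values $(\i^l)$ yields $\vartheta_0=\i^{n_{p'}}$. If $\zeta$ is even we have situation (I). If $\zeta$ is odd, then $\zeta_{p_1}$ and $\zeta_{p_2}$ are real. Hence $\zeta(t)=\zeta(-1)=-1$, and we have situation (II).

\emph{Part} (b). Let $I_\zeta$ consist of all indices if $\zeta$ is special, and of the indices coming from situation (III) otherwise. A linear functional on $\Yc_\zeta$ is given by a multiplier with the corresponding symmetry. In particular $\mu\circ t=\zeta(t)\mu$, and $\sum\mu=0$ if $\zeta=1$. By \eqref{eq:B}, Proposition \ref{prop:span} and duality, the listed products $B(w^*,\tilde w)$ span $\Yc_\zeta$ with coefficients $m^{O(1)}$, once $\tilde w$ is averaged over \eqref{eq:inv}. This persists when the matrices move by at most some $\eps_1=m^{-O(1)}$.

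For a listed quadruple, each copy $\eta_i$ has $G(\zeta\eta_i)$ within $\eps_1$ of $\tilde G$, in a block of admissible characters, with probability $\gg\eps_1^8$. With $m^{O(1)}$ copies, all quadruples are matched with probability at least $3/4$.

If $\tilde w$ is of kind (K1), we use the exact kernel vector for $G(\zeta\eta_i)$ with the same $\tilde\phi$. Kinds (K2) and (K3) occur only for special $\zeta$. Then $G_2(\zeta\eta_i)$ is within $\eps$ of $\tilde G_2$ and $G_1$ is irrelevant, so $\|L_0\tilde w\|\lesssim\eps$. This proves (b).

\emph{Part} (c). Put $\zeta'=\zeta\eta^{\pm1}$. Suppose that $\zeta'$ is not special. On every coset of $\TT_0$, each $\Delta_\pm$ is a trigonometric polynomial of bounded degree with a coefficient of modulus $1/2$. So $\zeta'\eta_i$ fails to be good with probability $O(\tau^{c_0})$.

Suppose that $\zeta'$ is special. The character $\eta$ is not special, since its whole block is admissible. Hence $\zeta$ is not special, and $G_2(\eta_i)$ is within $\eps$ of one of finitely many nonresonant matrices. The eigenvalues of $G_2(\zeta'\eta_i)$ are a cyclic permutation of those of $G_2(\eta_i)$, and this does not change $\Delta_\pm$.

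For $\zeta\eta_i^2$ we work modulo $p_2$ and drop the subscripts. There $\rho=o^2$ with $o$ of order $8$, and the even character $J\zeta$ is a square $\chi^2$. The Hasse--Davenport formula \cite[Theorem 11.3.5]{BEW} shows that $\gamma((\eta\chi o^l)^2)$ is a constant times
\[
\eta(4)\,\gamma(\eta\chi o^l)\,\gamma(\eta\chi o^{l+4}).
\]
The matrices $G(\eta)$ involve only shifts by $\langle o^2\rangle$. For at least one parity of $l$, the four shifts in the display lie outside $\langle o^2\rangle$. So by Proposition \ref{prop:katz}, one of the pairs $(g_0,g_2)$, $(g_1,g_3)$ of eigenvalues of $G_2(\zeta\eta_i^2)$ is uniform and independent of the other pair and of $G(\eta_i)$, up to the same negligible error. Its product has coefficient $1$ in \eqref{eq:Delta}. The failure probability is again $O(\tau^{c_0})\le M^{-10}$.
\end{proof}

\section{Exact solutions}\label{sec:exact}

We add two layers of packets to $F+v_0$. The first has few packets and an amplitude large enough to absorb the initial error. It solves the equations outside a very small set of blocks. The second has enough packets to reach every block.

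All linear maps below are made to commute with conjugation, by averaging each with its conjugate. They then preserve real vectors.

\begin{lemma}\label{lem:spoil}
Let $Y_1,\dots,Y_K$ be independent, with $K$ large. Suppose that each $Y_k$ is \emph{eligible} with probability at least $1/2$. Suppose that for $l\ne k$ every fixed value of $Y_l$ \emph{spoils} $Y_k$ with probability at most $K^{-2}$. Then with probability at least $1-e^{-c_0K}$ some eligible $Y_k$ is not spoiled.
\end{lemma}

\begin{proof}
By Hoeffding's inequality we may assume that at least $K/4$ of the $Y_k$ are eligible. Suppose that each has a spoiler, and draw an arrow to one. The resulting graph is $3$-colorable. So there is a set $E$ of at least $K/12$ indices, each spoiled from outside $E$. For fixed $E$, condition on the variables outside $E$. The probability of this event is then at most $K^{-K/12}$, and there are $2^K$ sets $E$.
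\end{proof}

\subsection{The first layer}

Take $K=\lfloor M^2\rfloor$ independent packets, and let $w$ be the sum of all their vectors $w_i+w_i^*$. Consider the products of two of the characters $\eta^{\pm1}$ of the layer, other than a character times its own inverse. By Proposition \ref{prop:packet}(c), with probability $1-o(1)$ they all lie in good blocks.

Say that a packet \emph{serves} $\zeta$ if the maps $\Psi_i$ of Proposition \ref{prop:packet}(b) exist and all blocks $\zeta\eta_i\eta^{\pm1}$ are good. Here $i\in I_\zeta$, $\eta$ runs over the whole layer, and the cancelling choice $\bar\eta_i$ is omitted. Let $\Bc$ be the set of $\zeta$ such that $\zeta$ or $\bar\zeta$ is served by no packet. Lemma \ref{lem:spoil} and Proposition \ref{prop:packet} give
\begin{equation}\label{eq:bad}
\Pr(\zeta\in\Bc)\le e^{-c_0K}
\end{equation}
for each $\zeta$. This remains true after conditioning on any $K/2$ packets, since the conditions involving them can be included in eligibility.

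We also need to record where the mass of our vectors lies. Let $\nu$ be the average of three probability measures on $\Gamma$: the point mass at $1$, the uniform measure on the list of the $\eta^{\pm1}$, and $\zeta\mapsto\|F_\zeta\|/\|F\|$. For a nonnegative measure $\sigma$ put
\[
\|\sigma\|_\sharp=\inf\Big\{\sum_{j\ge0}2^jd_j:\ d_j\ge0,\ \ \sigma\le\sum_{j\ge0}d_j\nu^{*j}\Big\}.
\]
This is submultiplicative under convolution and dominates the total mass. For a vector $x$ we apply it to $\zeta\mapsto\|x_\zeta\|$. For an operator we apply it to the measure whose value at $\zeta$ is the largest norm of a component from a block $\eta$ to the block $\zeta\eta$. The map $B$ is bounded for $\|\cdot\|_\sharp$, and $\|w\|_\sharp\lesssim1$, $\|F\|_\sharp\lesssim\eps$.

A sample from $\nu^{*j}$ depends on at most $j$ packets. So \eqref{eq:bad} shows that $\sum_j2^{-j}\nu^{*j}(\Bc)$ has expectation at most $e^{-c_0K}$. By Markov's inequality we can fix the packets so that the products above are good and, with $\beta=e^{-c_0K}$,
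\begin{equation}\label{eq:beta}
|\Bc|\le\beta|\Gamma|,\qquad \sigma(\Bc)\le\beta\|\sigma\|_\sharp\quad\text{for all }\sigma.
\end{equation}
Since $M\ge\omega$ and $M\ge\log\log n$, the number $\beta$ is smaller than any fixed power of $2^{-\omega}\eps/\log n$.

\begin{proposition}\label{prop:first}
There are a real $x\in F+\Vc$ and a linear map $R:\Yc\to\Vc$ with the following properties, where $L=2B(x,\cdot)$.
\begin{itemize}
\item[(a)] $\|x-x_0-\delta w\|_\sharp\lesssim\delta^2$ and $\|Q(x)-y_0\|\le\beta$.
\item[(b)] $\|R\|_\sharp\lesssim\delta^{-1}$, and the range of $I-LR$ is supported on $\Bc$.
\end{itemize}
\end{proposition}

\begin{proof}
The terms $B(w_i^*,w_i)$ contribute $2KL_0v_1$ to $B(w,w)$, up to $\lesssim\eps$. All other terms lie in good blocks. So there is a real $v_2\in\Vc$ with $\|v_2\|_\sharp\lesssim1$ and $\|B(w,w)-L_0v_2\|_\sharp\lesssim\eps$. The point
\[
x_1=F+v_0+\delta w-\delta^2v_2
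\]
then satisfies $\|Q(x_1)-y_0\|_\sharp\lesssim\delta^3$.

For $\zeta\notin\Bc$ choose a packet that serves it. For $y\in\Yc_\zeta$ put $v=\sum_i\Psi_iy$. Then $2B(w,v)=y+y'$, where $y'$ lies in good blocks. Define
\[
R_1y=\delta^{-1}v-R_0y',
\]
and let $R_1=0$ on $\Bc$. Let $\Pi$ be the projection onto the blocks outside $\Bc$. Since $\|L_0v\|\lesssim\eps\|y\|$, we get
\[
\|R_1\|_\sharp\lesssim\delta^{-1},\qquad\|2B(x_1,R_1\,\cdot)-\Pi\|_\sharp\lesssim\delta.
\]
Apply Lemma \ref{lem:newton} to $\Pi(Q-y_0)$, on the real vectors of finite $\sharp$-norm. It gives $x$ with $\|x-x_1\|_\sharp\lesssim\delta^2$ such that $Q(x)-y_0$ is supported on $\Bc$. This residual has $\sharp$-norm at most $1$, so \eqref{eq:beta} gives (a). Finally $\|\Pi LR_1-\Pi\|_\sharp\lesssim\delta$. A Neumann series on the range of $\Pi$ defines $R=R_1(\Pi LR_1)^{-1}\Pi$, which satisfies (b).
\end{proof}

\subsection{The second layer}

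Keep the first layer fixed. We transport kernel vectors from $x_0$ to $x$ by the operator
\[
P=(I-RL)\big(I-2\delta R_0B(w,\cdot)\big):\Vc\to\Vc,\qquad\|P\|_\sharp\lesssim\delta^{-1}.
\]
Call a block $\zeta$ \emph{safe} if $\zeta\eta^{\pm1}$ is good for every $\eta$ in the first layer. Suppose that $v$ lies in a safe block, with $\|v\|\lesssim1$ and $\|L_0v\|\lesssim\eps$. Then the terms of order $\delta$ in $L(v-2\delta R_0B(w,v))$ cancel, and what remains is $\lesssim\delta^2$. Hence
\begin{equation}\label{eq:safe}
\|Pv-v\|\lesssim\delta.
\end{equation}

The ranges of $LP$ and $I-LR$ are supported on $\Bc$. So there is a measure $\sigma$ with $\|\sigma\|_\sharp\lesssim\delta^{-3}$ such that, for $v\in\Vc_\zeta$ and $v'\in\Vc_{\zeta'}$,
\begin{equation}\label{eq:clean}
\begin{split}
\|LPv\|&\le\sigma(\bar\zeta\Bc)\|v\|,\\
\|(I-LR)B(Pv,Pv')\|&\le\sigma(\bar\zeta\bar\zeta'\Bc)\|v\|\|v'\|.
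\end{split}
\end{equation}
Call $\zeta$ \emph{clean} if $\sigma(\bar\zeta\Bc)\le\sqrt\beta$. By \eqref{eq:beta}, the trivial block is clean and the unclean blocks have density at most $\delta^{-4}\sqrt\beta$. Squaring in $\Xi$ is at most $2^\omega$-to-one, and $|\Tc_i|\ge\eps^9|\Xi|$. So a fixed translate of a random $\eta_i^{\pm1}$ or $\eta_i^{\pm2}$ is clean with probability at least $1-\beta^{1/3}$.

Take $K'=\lceil M\log n\rceil$ new independent packets. We claim that the following hold with positive probability.
\begin{itemize}
\item[(i)] All the new characters, their inverses, and all products of two of these are clean.
\item[(ii)] For every block $\zeta$ there is a new packet for which the maps $\Psi_i$ exist and, for all $i\in I_\zeta$, the following is true. The blocks $\eta_i$ and $\zeta\eta_i$ are safe. The blocks $\zeta\eta_i$ and $\zeta\eta_i\eta^{\pm1}$ are clean, where $\eta$ runs over the new layer and the cancelling choice is omitted.
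\end{itemize}
Indeed, (i) fails with probability $O((K'M)^2\beta^{1/3})=o(1)$. For (ii) apply Lemma \ref{lem:spoil}. Eligibility consists of all conditions that involve no other new packet, and it has probability at least $1/2$ by Proposition \ref{prop:packet}. A fixed other packet spoils with probability at most $2M^2\beta^{1/3}\le K'^{-2}$. So each $\zeta$ fails with probability at most $e^{-c_0K'}\le n^{-2}$, and there are fewer than $n$ blocks.

\begin{proof}[Proof of Theorem \ref{thm:suit}]
Fix such packets, and let $w'$ be the sum of all their vectors $P(w_i+w_i^*)$. Put $\Theta=K'/\delta$ and $\delta'=\Theta^{-C_4}$, with $C_4$ a large absolute constant. Then $\sqrt\beta\le\delta'^3$. Let
\[
x'=x+\delta'w'-\delta'^2RB(w',w').
\]
By (i), \eqref{eq:clean} and Proposition \ref{prop:first}(a),
\[
\|Q(x')-y_0\|\le\Theta^{O(1)}\delta'^3.
\]

For $y\in\Yc_\zeta$ use the packet given by (ii), and put $v=\sum_iP\Psi_iy$. Write
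\[
2B(w',v)=\sum_{i\in I_\zeta}2B(Pw_i^*,P\Psi_iy)+y',\qquad R'y=v/\delta'-Ry'.
\]
By \eqref{eq:safe}, the sum over $I_\zeta$ differs from $y$ by $\lesssim\delta\|y\|$. By \eqref{eq:clean}, both $Lv$ and $(I-LR)y'$ have norm at most $\Theta^{O(1)}\sqrt\beta\|y\|$. All remaining terms of $2B(x',R'y)$ have norm at most $\Theta^{O(1)}\delta'\|y\|$. As the norm is a sum over blocks, we obtain
\[
\|R'\|\le\Theta^{O(1)}/\delta',\qquad\|2B(x',R'\,\cdot)-I\|\le\tfrac12.
\]
The exponents do not depend on $C_4$, so $\|R'\|^2\|Q(x')-y_0\|\le\Theta^{O(1)}\delta'=o(1)$. Lemma \ref{lem:newton} gives a real solution of \eqref{eq:main} at which the derivative is onto.

Near this point the real solutions form a manifold of dimension $\dim_\CC\Vc-\dim_\CC\Yc$. Let $d=|\Omega|/4=(\frac14-o(1))n$ be the number of points of $\Omega$ modulo the sign changes at $p_1$ and $p_2$. The maps $t$, $-1$ and $-t$ fix none of these points, and all but a fraction $o(1)$ of the characters are admissible. Hence
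\[
\dim\Vc=\big(\tfrac32-o(1)\big)d,\qquad\dim\Yc\le\tfrac14d+\tfrac12d+\tfrac12d.
\]
The difference exceeds $n/20$. By Lemma \ref{lem:reduce}, distinct solutions give distinct metacyclic pairs, all with $b(0)=1$.
\end{proof}

\section{Almost all odd integers are suitable}\label{sec:density}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $n\le x$ be a random odd integer. Put $\mathcal L=\log x$ and $\ell=\log\mathcal L$. With probability $1-o(1)$, the integer $n$ has at most $2\ell$ distinct prime factors and no repeated prime factor above $\ell$.

\emph{Condition} (S1). Fix a large $d$. Use $\lceil Ad^{3/2}\rceil$ scales $y$, starting from $\ell^2$ and passing from $y$ to $y^{4Ad}$. All scales are bounded by a power of $\ell$. So by the Chinese remainder theorem, $n\bmod4$ and the exponents in $n$ of the primes involved are asymptotically independent.

Let $m_y$ be the part of $n$ composed of primes at most $y$. Call $y$ a \emph{gap} if $n$ has no prime factor in $(y,y^{2Ad}]$. By Mertens' theorem this has probability comparable to $1/Ad$. The primes in $(\sqrt y,y]$ give $m_y$ either residue modulo $4$ with probability $\gg1$, whatever happens at smaller primes. So with probability at least $1-e^{-c_0\sqrt d}$ some scale is a gap with $n/m_y\equiv3\pmod4$.

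The mean of $\log m_y$ is $O(\log y)$. By Markov's inequality and independence, the probability that some scale is a gap with $m_y>y^d$ is $O(d^{-1/2})$. Outside these events take $m=m_y$ for a gap $y$ with $n/m_y\equiv3\pmod 4$. Then $N\le y^{2d}$, which gives (S1). Moreover $N^A$ is bounded by a power of $\ell$.

\emph{Condition} (S2). If it fails, there is a power of two $Y\ge\ell$ such that $n$ has no prime factor between $Y$ and $\exp((Y/2)^{1/4})$, and the latter number is at most $x$. By the upper bound sieve this has probability $O(Y^{-1/4}\log Y)$. The sum over $Y$ is $o(1)$.

\emph{Condition} (S3). For $p\equiv1\pmod4$ and $\rho_p$ of order $4$, we have
\[
z_p:=\gamma(\rho_p)^4=\varpi/\bar\varpi,
\]
where $\varpi\equiv1\pmod2$ is a Gaussian prime of norm $p$; see \cite{BEW}. We use the prime number theorem for Hecke characters \cite[\S5.10]{IK}. It states that a Hecke character $\lambda$ of $\mathbb Q(\i)$ of bounded conductor and nonzero frequency $O(k)$ satisfies
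\[
\sum_{|\varpi|^2\le y}\lambda(\varpi)\log|\varpi|\ll ky\,e^{-c_0\sqrt{\log y}}.
\]
Let $R_1$ and $R_2$ be the sets of primes $p\equiv5\pmod8$ with $\log p$ in $(\mathcal L^{1/3},\mathcal L^{2/3}]$ and in $(\mathcal L^{2/3},\mathcal L]$ respectively. Partial summation gives, uniformly for $1\le k\le\mathcal L$,
\[
\sum_{p\in R_j}\frac{1\mp\re z_p^k}{p}=\frac{\ell}{12}+O(1).
\]

Put $f_{k,\pm}(n)=\prod_{p\mid n,\ p\in R_j}|1\pm z_p^k|/2$. A multiplicative function $f$ with values in $[0,1]$ has mean $\ll\exp(-\sum_{p\le x}(1-f(p))/p)$ on $[1,x]$; see \cite[Theorem 01]{HT}. Since $|1\pm z|/2\le1-(1\mp\re z)/4$, each $f_{k,\pm}$ has mean $O(\mathcal L^{-1/48})$. So with probability $1-o(1)$,
\[
f_{k,\pm}(n)\le\mathcal L^{-1/100}\qquad\text{for all }1\le k\le\mathcal L^{1/200}\text{ and }j=1,2.
\]

Fix such an $n$. Choose a uniformly random subset of its prime factors in $R_j$, with cardinality of a prescribed parity. The $k$th moment of the product of the $z_p$ over this subset is at most $f_{k,+}(n)+f_{k,-}(n)$ in modulus. By the Erd\H os--Tur\'an inequality, these products come within $O(\mathcal L^{-1/200})$ of every point of the unit circle.

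With probability $1-o(1)$, the integer $n$ also has two prime factors $p_1,p_2\equiv9\pmod{16}$ above $\exp(\mathcal L^{1/3})$. Approximate $\bar z_{p_j}$ by a product over a subset of $R_j$ of the required parity. Since $\mathcal L^{-1/200}=o(N^{-A})$, this gives (S3). Letting $x\to\infty$ and then $d\to\infty$ completes the proof.
\end{proof}

\end{document}
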